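# Good-for-games limit-average automata are piecewise history-deterministic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boker and Lehtinen left open whether good-for-gameness and threshold history determinism coincide for limit-average automata. We prove that they do, for alternating automata and for both the limit-inferior and the limit-superior average. In fact, the value range of an $n$-state good-for-games automaton splits into finitely many rational intervals. On each interval the automaton agrees with a deterministic automaton with at most $n$ states, and both players can resolve their choices with memory at most $n$. It follows that good-for-gameness is decidable, in $\Pi_2^p$. We also prove that history-deterministic limit-average automata can be determinised without adding states, and that their history determinism is decidable in NP.

## 1. Setting, previous work and results

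### Definitions

We use the alternating automata $\mathcal A=(\Sigma,Q,\iota,\delta)$ of [1]. Each $\delta(q,a)$ is a positive Boolean formula, without constants, whose atoms are transitions $(q,a,k,q')$ with weights $k\in\mathbb Q$. Eve resolves disjunctions and Adam resolves conjunctions. Put $n=|Q|$, and let $M$ be the least integer exceeding the absolute values of all weights.

For a finite path $x$, let $\operatorname{wt}(x)$ be the sum of its weights. For an infinite path, $\operatorname{Val}(x)$ is the limit inferior (LimInfAvg) or the limit superior (LimSupAvg) of the average weights of its prefixes. One of the two is fixed throughout. Let $f_q(w)$ be the value of the game on the word $w$ from the state $q$, in which Eve maximises $\operatorname{Val}$. Put $f=f_\iota$.

An *Eve move* at $(q,a)$ is a set of transitions into which Eve can force the outcome of $\delta(q,a)$. *Adam moves* are defined likewise. Every Eve move meets every Adam move. If a set of transitions contains no Eve move, its complement contains an Adam move.

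A *resolver* of a player chooses a move of that player, given the path so far and the next letter. Its *paths* are those that always take a transition from the chosen move. Resolvers are the strategies in the letter games of [1], with the steps inside a formula suppressed. The automaton $\mathcal A$ is:

* **history-deterministic (HD)** if Eve and Adam have resolvers from $\iota$ whose respective paths $x,y$ on any word $w$ satisfy $\operatorname{Val}(y)\le f(w)\le\operatorname{Val}(x)$;
* **threshold HD** if, for each $t\in\mathbb R$, they have resolvers with $f(w)\ge t\Rightarrow\operatorname{Val}(x)\ge t$ and $f(w)<t\Rightarrow\operatorname{Val}(y)<t$;
* **good for games (GFG)** if every determined $\Sigma$-labelled game $G$ with payoff $f$, possibly infinite, has the same value as $G\times\mathcal A$. In this product the players resolve $\delta$ after each letter, and the payoff is $\operatorname{Val}$.

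(In [1, Definition 2], Adam's threshold condition is misprinted with $\mathcal A(w)$ in place of the final $t$.)

### Previous work

GFG and HD coincide for $\omega$-regular automata [3]. The main theorem of Boker and Lehtinen [1] separates them for quantitative automata. It identifies GFG with threshold HD when the letter games are determined. Both determinacy and the equivalence are left open there for LimInfAvg and LimSupAvg. Hunter, Pauly, Pérez and Raskin [4, §4.3] proved that *nondeterministic* mean-payoff automata define Borel languages, which supplies determinacy in that case.

Determinacy alone does not settle the equivalence, because the value of a game need not be attained. For example, take one letter, one state, and nondeterministic loops of weights $0$ and $1$. Give a run the value $1-1/j$ if its first $1$ occurs at step $j$, and the value $0$ if there is none. This automaton is GFG and its letter games are determined, but no run attains the word's value $1$. For general value functions, the argument of [1, Lemma 7] therefore gives only approximate resolvers. Most of our work goes into making them exact.

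History determinism is known to be decidable for parity automata (see [7]) and for nondeterministic Inf, Sup, discounted-sum, LimInf and LimSup automata (see [2]). For nondeterministic limit-average automata, Hunter, Pérez and Raskin [5] proved that it is undecidable whether Eve's regret is at most a given $r$. They recovered decidability when her memory is bounded in advance. I know of no earlier decision procedure for HD or GFG limit-average automata, and no earlier memory bound.

### Results

For $I=[s,s']$, write $[v]_I=\max(s,\min(v,s'))$. A resolver *has memory $D$*, for a deterministic automaton $D$, if its move depends only on the current state of $\mathcal A$, the current state of $D$ and the next letter. We write $D(w)$ for the value of $D$ on $w$.

**Theorem A.** *Let $\mathcal A$ be an alternating LimInfAvg or LimSupAvg automaton with $n$ states. Then $f$ is Borel, so the letter games of $\mathcal A$ are determined. Moreover, the following are equivalent.*

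1. *$\mathcal A$ is GFG.*
2. *$\mathcal A$ is threshold HD.*
3. *There are rationals $-M=t_0<\dots<t_m=M$ such that, for each $I=[t_i,t_{i+1}]$, there are a deterministic automaton $D$ with at most $n$ states and resolvers of Eve and Adam with memory $D$ whose respective paths $x,y$ on any word $w$ satisfy*
$$[\operatorname{Val}(y)]_I\le[D(w)]_I=[f(w)]_I\le[\operatorname{Val}(x)]_I .$$

*These conditions hold for LimInfAvg if and only if they hold for LimSupAvg. Deciding them is in $\Pi_2^p$.*

**Theorem B.** *For the same automata, the following are equivalent.*

1. *$\mathcal A$ is HD.*
2. *For every $\varepsilon>0$, Eve and Adam have resolvers whose paths on any $w$ satisfy $\operatorname{Val}(y)-\varepsilon\le f(w)\le\operatorname{Val}(x)+\varepsilon$.*
3. *$\mathcal A$ is equivalent to a deterministic automaton $D$ with at most $n$ states, and is HD by resolvers with memory $D$.*

*These conditions also do not depend on the choice of average. Deciding them is in NP.*

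In particular, the case $r=0$ of the regret problem of [5] is decidable. By the reduction in [1, §5], so is local best-value synthesis from deterministic limit-average specifications. I do not claim that the complexity bounds are tight.

### Cited tools

* **(F1)** Borel games are determined [8].
* **(F2)** A finite mean-payoff game with rational weights has a rational value, the same for both averages, and both players have optimal positional strategies [9].
* **(F3)** Consider a finite arena with weights in $\mathbb Q^k$. If a player can ensure that on every play some coordinate of the partial sums is unbounded below, then she can do so positionally ([10]; see [11, Lemma 2]).

For a function $g$ on words, write $g^u(w)=g(uw)$. Let $\mathcal F$ be the finite lattice generated by the functions $f_q$ under pointwise maximum and minimum. Since $\operatorname{Val}$ ignores prefixes, $f_q^a$ is obtained by evaluating $\delta(q,a)$ on the functions $f_{q'}$. Hence $f^u\in\mathcal F$ for all $u$.

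## 2. Approximate resolvers

The next proof adapts the width argument of Kupferman and Vardi [12].

**Lemma 1.** *Every $f_q$ is Borel.*

*Proof.* Exchanging the players and negating the weights reduces LimSupAvg to LimInfAvg, so consider the latter. For each rational $s$ we construct a Borel set $B_s$ with $\{f_q>s\}\subseteq B_s\subseteq\{f_q\ge s\}$. This suffices, since then $\{f_q>t\}=\bigcup_{s>t}B_s$. By shifting the weights, assume $s=0$.

The game on $w$ has nodes $Q\times\mathbb N$. Let $X_0=\emptyset$. Let $X_{j+1}$ consist of the nodes from which Eve has a strategy and a bound $K\in\mathbb N$ such that every consistent finite path containing no node of $X_j$ has weight at least $-K$. Then $X_j\subseteq X_{j+1}$.

For a fixed node $v$, the set $\{w:v\in X_j\}$ is Borel, by induction on $j$. Indeed, for fixed $K$, König's lemma shows that Eve has the required strategy if and only if she has one for every finite horizon. Each horizon involves finitely many letters and finitely many memberships in the preceding set.

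If Eve has a move at $v$ leading only into $X_j$, then $v\in X_j$: she combines the strategies from the finitely many successors. So from outside $X_j$, Adam can stay outside $X_j$. On the other hand, a strategy witnessing $v\in X_{j+1}$ stays in $X_{j+1}$ as long as $X_j$ is avoided, because its continuations are witnesses with adjusted bounds.

Thus every nonempty $X_{j+1}\setminus X_j$ contains an infinite path. These sets are disjoint, and each level has only $n$ nodes. Therefore $X_{n+1}=X_n$.

From $X_n$, Eve follows a witnessing strategy and switches whenever she reaches a smaller $X_j$. On each play the partial sums are then bounded below, so the value is at least $0$. From outside $X_n=X_{n+1}$, Adam can force a finite path of negative weight that avoids $X_n$. Repeating this makes infinitely many partial sums negative, so the value is at most $0$. Take $B_0=\{w:(q,0)\in X_n\}$. ∎

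The next lemma is the argument of [1, Lemma 7], with a margin.

**Lemma 2.** *Suppose $\mathcal A$ is GFG, $t\in\mathbb R$ and $\varepsilon>0$. Then Eve has a resolver with $f(w)\ge t\Rightarrow\operatorname{Val}(x)\ge t-\varepsilon$, and Adam has one with $f(w)<t\Rightarrow\operatorname{Val}(y)\le t+\varepsilon$.*

*Proof.* Consider the game in which Adam chooses letters, the players resolve $\delta$, and Eve's goal is the first implication. It is determined, by Lemma 1 and (F1).

Suppose Adam has a winning strategy. Let $G$ be the tree of finite words that this strategy can produce, with all positions given to Adam. By König's lemma, every branch of $G$ is the word of a play consistent with the strategy. So the one-player game $G$ has value at least $t$. In $G\times\mathcal A$ the same strategy keeps the payoff below $t-\varepsilon$, contradicting GFG.

For the second implication, exchange the players. A winning strategy of Eve would give a one-player game of value at most $t$ whose product has value at least $t+\varepsilon$. ∎

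## 3. Games with two weights

A *two-weight arena* is a finite arena with an initial vertex and two players, Defender and Spoiler. Each edge either is silent or carries a pair of rationals, and no cycle is entirely silent. A play produces two weight sequences $x,y$. The *mean* $(\xi,\eta)$ of a closed walk is the average of its pairs.

**Lemma 3.**

(a) *Suppose that for every $\varepsilon>0$ Defender can ensure that $\operatorname{Val}(x)\ge t-\varepsilon$ or $\operatorname{Val}(y)\le t+\varepsilon$. Then she has a positional strategy under which no reachable closed walk has $\xi<t<\eta$.*

(b) *Suppose that for every $\varepsilon>0$ she can ensure $\operatorname{Val}(x)\ge\operatorname{Val}(y)-\varepsilon$. Then she has a positional strategy under which no reachable closed walk has $\xi<\eta$.*

*Proof.* (a) For rationals $s<t<s'$, replace each pair $(k,k')$ by $(s-k,\,k'-s')$, and give silent edges weight zero. A play whose partial sums are bounded below has $\operatorname{Val}(x)\le s$ and $\operatorname{Val}(y)\ge s'$. Defender can prevent this, and by (F3) she can do so positionally. Then no reachable closed walk has $\xi\le s$ and $\eta\ge s'$. There are finitely many positional strategies, so one of them works along a sequence $s\uparrow t$, $s'\downarrow t$.

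(b) Argue in the same way with the single weight $k'-k-s$ and rational $s\downarrow0$. ∎

For a finite rooted graph $H$ with a pair of rationals on each edge, let $\operatorname{Bad}(H)$ be the set of $t$ such that some reachable closed walk has $\xi<t<\eta$.

**Lemma 4.** *The set $\operatorname{Bad}(H)$ is a finite union of open intervals with rational endpoints, computable in polynomial time. If an infinite path from the root has $\operatorname{Val}(x)<t<\operatorname{Val}(y)$, then $t\in\operatorname{Bad}(H)$.*

*Proof.* Fix a reachable strongly connected component (SCC) containing an edge, and let $P$ be the convex hull of the means of its simple cycles. The means of its closed walks lie in $P$. They are dense in $P$, since cycles can be repeated many times and joined by fixed paths.

So this SCC contributes $\{t:\xi<t<\eta\text{ for some }(\xi,\eta)\in P\}$, which is open and convex. If it is nonempty, its endpoints are $\min\xi$ and $\max\eta$ over $P\cap\{\xi\le\eta\}$. The set $P$ is a linear image of the polytope of nonnegative circulations of total mass one. Hence linear programming decides nonemptiness and finds the endpoints.

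An infinite path eventually stays in one SCC, and all accumulation points of its running averages lie in the corresponding $P$. For LimInfAvg, take an accumulation point with $\xi=\operatorname{Val}(x)$; it has $\eta\ge\operatorname{Val}(y)$. For LimSupAvg, take one with $\eta=\operatorname{Val}(y)$; it has $\xi\le\operatorname{Val}(x)$. ∎

## 4. Systems and a rigidity lemma

We need a generalisation of alternating automata that is closed under restriction.

A *base* is a finite letter-labelled graph in which every vertex has at least one outgoing edge, and at most one for each letter. A *system* over a base has a finite nonempty set of states, each state $q$ lying over a vertex $c(q)$, and finitely many weighted transitions, each lying over an edge with the same letter. For each $q$ and each letter $a$ enabled at $c(q)$, it specifies nonempty families of Eve moves and Adam moves. Moves are sets of $a$-transitions from $q$, and **every Eve move must meet every Adam move**. Transitions that occur in no move are discarded.

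A system is *deterministic* if it has exactly one transition for each state and enabled letter. Words read from $q$ are always labels of base paths from $c(q)$. Resolvers are defined as before, with $\sigma$ denoting Eve's and $\tau$ Adam's. We use three facts repeatedly.

* After a finite path $x$ of a resolver $\sigma$, the *continuation* $\sigma|x$ is a resolver from the last state $\operatorname{end}(x)$. The same holds for $\tau$.
* Resolvers $\sigma,\tau$ from the same state have a *common run* $z$, obtained by always choosing a transition in the intersection of their moves. For each word $u$, $z(u)$ is a path of both, and $z(uv)$ extends $z(u)$.
* Every sequence of resolvers of one player from one state has a *convergent* subsequence, meaning one that is eventually constant up to each finite depth.

**Lemma 5 (restriction).** *Let $S'$ be a nonempty set of states and $\Theta$ a set of transitions between them. Suppose that some resolvers from states of $S'$ are declared admissible, and that:*

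1. *both players have admissible resolvers from every state of $S'$;*
2. *the continuation of an admissible resolver after a transition in $\Theta$ is admissible;*
3. *every transition common to first moves of admissible resolvers of the two players lies in $\Theta$.*

*Then there is a system on $S'$, with transitions in $\Theta$, in which every admissible resolver becomes a resolver once its paths leaving $\Theta$ are deleted.*

*Proof.* Take as moves the first moves of admissible resolvers, intersected with $\Theta$. Conditions 1 and 3 make this a system. Condition 2 gives the last assertion. ∎

For nondeterministic max-plus automata, bounded regret is known to imply determinisability [6]. The next lemma shows that after a suitable prefix, pruning suffices, even with alternation.

**Lemma 6 (rigidity).** *Let $\sigma_0,\tau_0$ be resolvers from a state $q_0$ of a system, with common run $z$. Suppose that $\operatorname{wt}(y)-\operatorname{wt}(x)$ is bounded above, over all finite paths $x$ of $\sigma_0$ and $y$ of $\tau_0$ on the same word.*

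*Then some of the states and transitions form a deterministic system $D$ with the following property. For each state $d$ of $D$, there is a word $u$ leading from $c(q_0)$ to $c(d)$ such that*
$$\sup_v\,\bigl|\operatorname{wt}z(uv)-\operatorname{wt}D_d(v)\bigr|<\infty ,$$
*where $D_d(v)$ is the run of $D$ from $d$ on $v$.*

*Proof.* For functions on finite words, write $\varphi\approx\psi$ if $\varphi-\psi$ is bounded.

**Step 1: restriction.** An Eve resolver *secures* $\varphi$ if, for some $K$, all its paths on every $u$ have weight at least $\varphi(u)-K$. An Adam resolver secures $\varphi$ if, for some $K$, they have weight at most $\varphi(u)+K$.

Call $q$ *balanced* if both players can secure the same function $\varphi_q$ from $q$. Common runs show that $\varphi_q$ is unique up to $\approx$. The state $q_0$ is balanced, with $\varphi_{q_0}=\operatorname{wt}z$. Call a transition $(q,a,k,q')$ between balanced states *tight* if $\varphi_q^a\approx\varphi_{q'}$.

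Apply Lemma 5 to the balanced states and the tight transitions, declaring admissible the resolvers from $q$ that secure $\varphi_q$. After an $a$-transition, the continuation of such a resolver secures $\varphi_q^a$. This gives conditions 2 and 3.

Now pass to a bottom SCC of the restricted system that is reachable from $q_0$, and work inside it for the rest of the proof. Each of its states $d$ is reached by tight transitions on some word $u$, so $\varphi_d\approx(\operatorname{wt}z)^u$. It therefore suffices to find $D$ with $\operatorname{wt}D_d\approx\varphi_d$ for all its states.

For each $q$, fix two resolvers securing $\varphi_q$, one for each player, with common run $z_q$. Replace $\varphi_q$ by $\operatorname{wt}z_q$. Choose $K$ at least as large as all the securing constants, and such that
$$|\varphi_q(ua)-\varphi_q(u)|\le K,\qquad|\varphi_q(av)-\varphi_{q'}(v)|\le K\tag{1}$$
for all words and all transitions $(q,a,k,q')$. If $z_q(u)$ ends in $q'$, then
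$$|\varphi_q(uv)-\varphi_q(u)-\varphi_{q'}(v)|\le2K.\tag{2}$$
To see this, take the common run of one player's continuation after $z_q(u)$ with the other player's fixed resolver from $q'$. Doing this for both players gives the two inequalities.

**Step 2: random words.** Let $U_\ell$ be the label of the random walk of length $\ell$ in the base that chooses enabled letters uniformly. Its starting vertex is that of the state under consideration. Put
$$m_\ell(q)=\mathbb E\,\varphi_q(U_\ell),\qquad\Delta_\ell(q)=\max_p m_\ell(p)-m_\ell(q).$$
For any transition from $q$ to $q'$, (1) gives
$$m_\ell(q)-K\le m_{\ell+1}(q)\le K+\max_p m_\ell(p)-\Delta_\ell(q')/|\Sigma|.$$
Thus $\Delta_\ell(q')\le|\Sigma|(\Delta_\ell(q)+2K)$. Since $\Delta_\ell$ vanishes somewhere and the system is strongly connected, $\Delta_\ell$ is bounded independently of $\ell$.

By (2), $m_{\ell+\ell'}(q)-m_\ell(q)-m_{\ell'}(q)$ is then bounded. Fekete's lemma gives a real $\gamma$ such that $m_\ell(q)-\gamma\ell$ is bounded. The same $\gamma$ serves for all $q$, because $\Delta_\ell$ is bounded. Subtract $\gamma$ from all weights and $\gamma|u|$ from each $\varphi_q(u)$. This does not affect our goal, and now $m_\ell(q)$ is bounded.

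**Step 3: a potential.** For a real function $h$ on states, define
$$\sigma^h(u)=\min_x\bigl(\operatorname{wt}x+h(\operatorname{end}x)\bigr),\qquad\tau^h(u)=\max_y\bigl(\operatorname{wt}y+h(\operatorname{end}y)\bigr),$$
where $x$ and $y$ range over the paths of $\sigma$ and $\tau$ on $u$. For resolvers from the same state, the common run gives
$$\sigma^h\le\tau^h.\tag{3}$$
Set
$$h(q)=\inf_{\tau\text{ from }q}\ \liminf_{\ell\to\infty}\mathbb E\,\tau^0(U_\ell).$$
This is finite. Adam's securing resolver bounds it above, and Eve's bounds it below by (3).

Fix $\tau$ and $\ell$. For each $u$ of length $\ell$, choose a path $y_u$ attaining $\tau^h(u)$. Then $\tau^0(uv)\ge\operatorname{wt}y_u+(\tau|y_u)^0(v)$. Taking expectations and letting $|v|\to\infty$ gives
$$\liminf_{\ell'\to\infty}\mathbb E\,\tau^0(U_{\ell'})\ge\mathbb E\,\tau^h(U_\ell).$$
Apply this to a convergent sequence of resolvers approaching the infimum $h(q)$. Its limit $\tau_q$ satisfies
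$$\mathbb E\,\tau_q^h(U_\ell)\le h(q)\quad\text{for all }\ell.\tag{4}$$

**Step 4: an exact state.** For an Eve resolver $\sigma$ from $q$, put $e_\ell(\sigma)=h(q)-\mathbb E\,\sigma^h(U_\ell)$. This is nonnegative by (3) and (4). Choose $x_u$ attaining $\sigma^h(u)$. From $\sigma^h(uv)\le\operatorname{wt}x_u+(\sigma|x_u)^h(v)$ we get
$$e_{\ell+\ell'}(\sigma)\ge e_\ell(\sigma)+\mathbb E\,e_{\ell'}(\sigma|x_{U_\ell}).\tag{5}$$
So $e_\ell(\sigma)$ is nondecreasing, with a limit $e(\sigma)\in[0,\infty]$. The limit is finite when $\sigma$ secures $\varphi_q$.

Let $e_*$ be the infimum of $e(\sigma)$ over all Eve resolvers from all states. Letting first $\ell'$ and then $\ell$ tend to infinity in (5) gives $e(\sigma)\ge e(\sigma)+e_*$. Hence $e_*=0$.

Take a convergent sequence of resolvers from one state $q$ along which $e\to0$. Its limit $\sigma$ has $e_\ell(\sigma)=0$ for all $\ell$. By (3) and (4), the nonnegative function $\tau_q^h-\sigma^h$ has expectation zero at every length. Every readable word has positive probability, so $\sigma^h=\tau_q^h$.

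**Step 5: pruning.** Call $q$ *exact* if some $\sigma,\tau$ from $q$ satisfy $\sigma^h=\tau^h$. By Step 4, exact states exist. By (3), the common function $V_q$ does not depend on the choice of the pair. Both players secure $V_q$, so $V_q\approx\varphi_q$.

For an exact $q$ and an enabled letter $a$, pick a transition $(q,a,k,q')$ common to the first moves of such a pair. The continuations $\sigma',\tau'$ satisfy
$$k+\sigma'^h(v)\ge V_q(av)\ge k+\tau'^h(v)\ge k+\sigma'^h(v).$$
So $q'$ is exact and $V_q(av)=k+V_{q'}(v)$.

Let $D$ consist of the exact states and the chosen transitions. Then $\operatorname{wt}D_d(v)+h(\operatorname{end}D_d(v))=V_d(v)$, and therefore $\operatorname{wt}D_d\approx\varphi_d$. ∎

## 5. Determinisation

For $g,g'\in\mathcal F$, the set $O(g,g')=\{t:g(w)<t<g'(w)\text{ for some }w\}$ is open. Call $t\in(-M,M)$ *generic* if it is irrational and lies on the boundary of none of these finitely many sets. These boundaries are nowhere dense, so generic points are dense in $[-M,M]$.

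We treat two cases together, each given by a lower and an upper bound on values.

* **Case T.** Fix a generic $t$. Put $(\mathrm{lo}(w),\mathrm{hi}(w))=(t,+\infty)$ if $f(w)\ge t$, and $(-\infty,t)$ otherwise.
* **Case E.** Put $\mathrm{lo}=\mathrm{hi}=f$.

**Proposition 7.** *In either case, suppose that for every $\varepsilon>0$ the players have resolvers from $\iota$ whose paths on any $w$ satisfy $\operatorname{Val}(x)\ge\mathrm{lo}(w)-\varepsilon$ and $\operatorname{Val}(y)\le\mathrm{hi}(w)+\varepsilon$. Then some deterministic automaton $D$ with at most $n$ states satisfies $\mathrm{lo}\le D\le\mathrm{hi}$. Each of its weights is a weight of $\mathcal A$ or is $\pm M$.*

*Proof.* **Step 1: good systems.** Let $R$ be the base whose vertices are the distinct pairs $(\mathrm{lo}^u,\mathrm{hi}^u)$, with an $a$-edge from the pair of $u$ to the pair of $ua$. It is finite because $f^u\in\mathcal F$. Write a vertex as $c=(\mathrm{lo}_c,\mathrm{hi}_c)$.

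Consider a system over $R$ or over an SCC of $R$. An Eve resolver from a state over $c$ is *$\varepsilon$-good* if its infinite paths on any $w$ have value at least $\mathrm{lo}_c(w)-\varepsilon$. An Adam resolver is $\varepsilon$-good if they have value at most $\mathrm{hi}_c(w)+\varepsilon$. Continuations of $\varepsilon$-good resolvers are $\varepsilon$-good. A state is *good* if both players have $\varepsilon$-good resolvers from it for all $\varepsilon>0$. A system is good if all its states are.

The product $\mathcal A\times R$ is a system over $R$, and its initial state is good. By finiteness, there is an $\varepsilon_0>0$ such that a state is good as soon as both players have $\varepsilon_0$-good resolvers from it. Apply Lemma 5 to the good states and all transitions between them, with the $\varepsilon_0$-good resolvers admissible. This gives a good system over $R$. It has a state over every vertex, since all vertices are reachable from the initial one.

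This system has at most $n$ states. Indeed, let $(q,c)$ be good, where $c$ is the pair of $u$. Then $\mathrm{lo}_c\le f_q\le\mathrm{hi}_c$. In Case E this determines $c$ from $q$. In Case T it says that
$$f^u(w)\ge t\Rightarrow f_q(w)\ge t,\qquad f^u(w)<t\Rightarrow f_q(w)\le t.$$
Thus $t\notin O(f^u,f_q)$. Being generic, $t$ is not in the closure of this set either, so no $w$ has $f^u(w)<t=f_q(w)$. Hence $\{f^u\ge t\}=\{f_q\ge t\}$, and again $q$ determines $c$.

**Step 2: reduction to one component.** Let $C$ be an SCC of $R$ containing an edge, and let $n_C$ be the number of good states over it. We will find a deterministic system $D_C$ over $C$, with at most $n_C$ states, whose runs satisfy
$$\mathrm{lo}_{c(d)}(w)\le\operatorname{Val}\bigl((D_C)_d(w)\bigr)\le\mathrm{hi}_{c(d)}(w)\tag{6}$$
for every state $d$ and every infinite word $w$ readable in $C$ from $c(d)$.

This suffices. By strong connectivity, $D_C$ has a state over each vertex of $C$. Take the disjoint union of the $D_C$, with one further state for each SCC that has no edge. Start over the initial vertex. On a letter that leaves an SCC, go with weight $M$ to a fixed state over the new vertex. Every run eventually stays in one $D_C$, so (6) gives $\mathrm{lo}\le D\le\mathrm{hi}$.

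In Case T, call a word read from $c$ *high* if $\mathrm{lo}_c(w)=t$, and *low* otherwise. If all infinite words readable in $C$ are high, take $D_C=C$ with all weights $M$. If all are low, use the weight $-M$. So assume that both kinds occur. By strong connectivity, both occur from every vertex of $C$. This has the following consequence.

> **(†)** In Case T, in a good system over $C$ with rational weights, no Eve resolver has value at least $t$ on all its infinite paths, and no Adam resolver has value at most $t$ on all its infinite paths.

Suppose Eve had such a resolver. Consider the finite mean-payoff game in which her opponent chooses a letter, she chooses a move, and the opponent chooses a transition in that move. Its value $v$ is at least $t$. Since $v$ is rational by (F2) and $t$ is irrational, $v>t$. The common run of her optimal strategy and an $\varepsilon$-good Adam resolver, on a low word, gives $v\le t+\varepsilon$. For small $\varepsilon$ this is a contradiction. The argument for Adam is symmetric.

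Dropping the letters that leave $C$ gives a good system over $C$ with $n_C$ states. Among all good systems over $C$ whose weights are weights of $\mathcal A$, **choose one with the fewest states**. Let $S$ be its set of states. We will verify the hypothesis of Lemma 6 in this system.

**Step 3: a game played in blocks.** We compare two runs, as in token games [13, 2], but both resolvers are committed for a whole block of letters.

The game $\Gamma_N$ is played on the pairs $(p,r)\in S^2$ with $c(p)=c(r)$. Spoiler chooses the initial pair. At $(p,r)$, Defender chooses an Eve resolver from $p$ and an Adam resolver from $r$, both truncated to depth $N$. Spoiler then chooses a word $u$ with $1\le|u|\le N$ and paths $x,y$ of these resolvers on $u$. The $|u|$ pairs of weights are emitted, and play continues from $(\operatorname{end}x,\operatorname{end}y)$.

This is a finite two-weight arena. Defender can follow $\varepsilon$-good resolvers from the initial pair, always offering their continuations. So Lemma 3(a) applies in Case T, and Lemma 3(b) applies in Case E.

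The resulting positional strategy assigns two truncated resolvers to each pair. Let $N\to\infty$ along a convergent subsequence. We obtain full resolvers $\sigma_b$ from $p$ and $\tau_b$ from $r$ for each pair $b=(p,r)$.

Let $H$ be the graph on pairs with an edge from $b$ to $(\operatorname{end}x,\operatorname{end}y)$ for all paths $x$ of $\sigma_b$ and $y$ of $\tau_b$ on the same nonempty word. It has finitely many vertices and infinitely many edges. Means of closed walks are taken per letter. Every closed walk of $H$ is consistent with one of the positional strategies, for some large $N$. So no closed walk has $\xi<t<\eta$ in Case T, or $\xi<\eta$ in Case E.

**Step 4: a linear inequality.** Fix a bottom SCC $B$ of $H$. In Case E put $t=0$. For a finite path $x$ put $W(x)=\operatorname{wt}(x)-t|x|$. We claim that there are $\lambda>0$ and $K$ such that
$$W(x)\ge\lambda W(y)-K\tag{7}$$
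for all $b\in B$ and all finite paths $x$ of $\sigma_b$ and $y$ of $\tau_b$ on the same word.

In Case T, the closure of the set of means of closed walks in $B$ is convex, since closed walks can be repeated and joined by fixed walks. It is disjoint from the open quadrant $\{\xi<t<\eta\}$. A separating line gives $\alpha,\beta\ge0$, not both zero, such that
$$\alpha(\xi-t)\ge\beta(\eta-t)$$
for all these means. In Case E the same inequality holds with $\alpha=\beta=1$.

Every edge from a vertex of $B$ ends in $B$, and can be completed to a closed walk by one of finitely many fixed return walks. Hence $\alpha W(x)\ge\beta W(y)-K_0$ for a constant $K_0$. If $\beta=0$, then $\sigma_b$ violates (†). If $\alpha=0$, then $\tau_b$ does. This proves (7) with $\lambda=\beta/\alpha$.

**Step 5: using minimality.** Let $b=(p,r)\in B$, and let $y$ be a path of $\tau_b$ on an infinite word $w$. Let $x$ be the common run on $w$ of $\sigma_b$ and an $\varepsilon$-good Adam resolver from $p$. By (7),
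$$\lambda(\operatorname{Val}(y)-t)\le\operatorname{Val}(x)-t\le\mathrm{hi}_{c(r)}(w)+\varepsilon-t.$$
In Case T we have $\mathrm{hi}_{c(r)}(w)\in\{t,+\infty\}$, and in Case E we have $\lambda=1$. In both cases, letting $\varepsilon\to0$ gives $\operatorname{Val}(y)\le\mathrm{hi}_{c(r)}(w)$. So $\tau_b$ is $0$-good.

Let $S'$ be the set of second coordinates of pairs in $B$. For $b\in B$, all paths of $\tau_b$ stay in $S'$. Apply Lemma 5 to $S'$ and all transitions within it. Declare admissible all Eve resolvers from $S'$, and those Adam resolvers whose paths stay in $S'$. The result is a good system on $S'$. By minimality, $S'=S$.

So every state $r$ has some $p$ with $(p,r)\in B$. By finiteness, there are states $q_0,q_1,\dots,q_k=q_0$, with $k\ge1$, such that $b_i=(q_i,q_{i-1})\in B$ for $1\le i\le k$. For $1\le i<k$, the resolvers $\sigma_{b_i}$ and $\tau_{b_{i+1}}$ both start at $q_i$, so they have a common run. Chaining (7) through these runs gives
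$$W(x)\ge\lambda^kW(y)-K'\tag{8}$$
for all finite paths $x$ of $\sigma:=\sigma_{b_k}$ and $y$ of $\tau:=\tau_{b_1}$ on the same word. Both $\sigma$ and $\tau$ start at $q_0$. Let $z$ be their common run.

We now show that $\lambda=1$ in Case T as well. By (8), $(1-\lambda^k)W(z(u))\ge-K'$ for all $u$.

* If $\lambda>1$, then $W(z(u))$ is bounded above. By (8) with $x=z(u)$, $W$ is bounded above on all paths of $\tau$.
* If $\lambda<1$, then $W(z(u))$ is bounded below. By (8) with $y=z(u)$, $W$ is bounded below on all paths of $\sigma$.

Both alternatives contradict (†).

**Step 6: conclusion.** With $\lambda=1$, (8) is the hypothesis of Lemma 6. It also shows that, on every infinite word $w$, we have $\operatorname{Val}(z(w))\ge\operatorname{Val}(y)$ for all paths $y$ of $\tau$. Taking for $y$ the common run of $\tau$ with an $\varepsilon$-good Eve resolver, and letting $\varepsilon\to0$, gives $\operatorname{Val}(z(w))\ge\mathrm{lo}_{c(q_0)}(w)$. Symmetrically, $\operatorname{Val}(z(w))\le\mathrm{hi}_{c(q_0)}(w)$.

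Let $D_C$ be the deterministic system given by Lemma 6. It has at most $|S|\le n_C$ states. Its value from $d$ on $w$ is $\operatorname{Val}(z(uw))$, for a word $u$ leading from $c(q_0)$ to $c(d)$. This gives (6). ∎

## 6. Proofs of the theorems

A *certificate* $\kappa$ consists of a deterministic automaton $D$ and two resolvers of $\mathcal A$ with memory $D$, one for each player. We require that the states of $D$ lie in $\{1,\dots,n\}$ and that each of its weights is a weight of $\mathcal A$ or $\pm M$. There are finitely many certificates, and each has polynomial size.

Eve's resolver defines a finite graph $H_E$ on pairs of states of $\mathcal A$ and $D$, rooted at the initial pair. Its edges carry the weight in $\mathcal A$ first and the weight in $D$ second. Adam's resolver defines a graph $H_A$, whose edges carry the weight in $D$ first and the weight in $\mathcal A$ second. Put
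$$J_\kappa=\mathbb R\setminus\bigl(\operatorname{Bad}(H_E)\cup\operatorname{Bad}(H_A)\bigr).$$
By Lemma 4, $J_\kappa$ is closed, has a finite rational boundary, and is computable in polynomial time. Its definition does not depend on the choice of average.

**Lemma 8.** *If $J_\kappa$ contains an interval $I=[s,s']$, then $\kappa$ satisfies the displayed relations of Theorem A(3) on $I$.*

*Proof.* Let $x$ be a path of Eve's resolver on $w$. If $[\operatorname{Val}(x)]_I<[D(w)]_I$, then some $t\in I$ has $\operatorname{Val}(x)<t<D(w)$, contradicting Lemma 4. So $[D(w)]_I\le[\operatorname{Val}(x)]_I$. In the same way, $[\operatorname{Val}(y)]_I\le[D(w)]_I$ for Adam's paths $y$. Finally,
$$\inf_x\operatorname{Val}(x)\le f(w)\le\sup_y\operatorname{Val}(y).$$
Since $[\cdot]_I$ is monotone and continuous, $[f(w)]_I=[D(w)]_I$. ∎

**Proof of Theorem A.** Borelness is Lemma 1, and determinacy follows by (F1). Consider the condition
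$$[-M,M]\subseteq\bigcup_\kappa J_\kappa.\tag{$*$}$$

*(1) implies $(*)$.* Let $t$ be generic. Lemma 2 and Proposition 7 give a $D$ such that $f(w)\ge t\Rightarrow D(w)\ge t$ and $f(w)<t\Rightarrow D(w)\le t$.

Consider the two-weight arena on $\mathcal A\times D$ in which Spoiler chooses a letter, Defender chooses an Eve move, and Spoiler chooses a transition in it. With the resolvers of Lemma 2, Defender ensures that $\operatorname{Val}(x)\ge t-\varepsilon$ or $D(w)\le t$. So Lemma 3(a) gives an Eve resolver with memory $D$ and $t\notin\operatorname{Bad}(H_E)$.

In the corresponding arena with Adam moves, Defender ensures that $D(w)\ge t$ or $\operatorname{Val}(y)\le t+\varepsilon$. This gives an Adam resolver with memory $D$ and $t\notin\operatorname{Bad}(H_A)$.

Thus every generic $t$ lies in some $J_\kappa$. A finite union of closed sets is closed, and generic points are dense. So $(*)$ holds.

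*$(*)$ implies (3).* Cut $[-M,M]$ at all boundary points of all the sets $J_\kappa$. The interior of each resulting interval lies in a single $J_\kappa$, and hence so does its closure. Apply Lemma 8.

*(3) implies (2).* For $t\in(t_i,t_{i+1}]$ and $I=[t_i,t_{i+1}]$, we have $v\ge t$ if and only if $[v]_I\ge t$. So the resolvers for $I$ work for the threshold $t$. For $t\le-M$ or $t>M$, any resolvers work.

*(2) implies (1).* This is [1, Lemma 6]. Let $G$ have value $v$. For $t<v$, Eve combines a strategy ensuring $f\ge t$ with her $t$-resolver. For $t>v$, Adam combines a strategy ensuring $f<t$ with his. So $G\times\mathcal A$ has value $v$.

Condition $(*)$ does not depend on the choice of average. If it fails, it fails at the midpoint of two consecutive cut points, and that midpoint has polynomial bit length by Lemma 4. So $(*)$ says that for every rational $t\in[-M,M]$ of polynomially bounded length there is a certificate $\kappa$ with $t\in J_\kappa$. This is a $\Pi_2^p$ condition. ∎

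**Proof of Theorem B.** Clearly (3) implies (1), and (1) implies (2).

Assume (2). Case E of Proposition 7 gives a $D$ with $D=f$. Apply Lemma 3(b) to the two arenas on $\mathcal A\times D$ used above. This gives a certificate with $J_\kappa=\mathbb R$. Any such certificate gives (3), by Lemma 8 with $I=[-M,M]$.

So all three conditions are equivalent to the existence of a certificate with $J_\kappa=\mathbb R$. This is an NP condition, and it does not depend on the choice of average. ∎

## 7. One interval does not suffice

Boker and Lehtinen give GFG automata that are not HD. Theorem B yields a separation between the *functions* that the two classes define.

**Corollary C.** *For either average, GFG automata are strictly more expressive than HD automata.*

*Proof.* Over $\{a,b\}$, let the initial state choose nondeterministically between two absorbing states. The first has weight $0$ on both letters. The second has weight $1$ on $a$ and $-1$ on $b$. Eve chooses the first for thresholds $t\le0$ and the second for $t>0$. So the automaton is threshold HD, and hence GFG.

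Suppose its function $f$ were defined by an HD automaton. By Theorem B, it would be defined by a deterministic automaton $D$. We use a standard cycle argument (compare [14]). Every reachable cycle of $D$ labelled only by $a$ has mean $1$, and every one labelled only by $b$ has mean $0$. Hence $D((a^kb^k)^\omega)\to1/2$ as $k\to\infty$. But $f((a^kb^k)^\omega)=0$ for all $k$. ∎
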